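# A short proof of the Gursky–Malchiodi theorem on constant Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursky and Malchiodi proved that a closed manifold of dimension $n\ge5$ with $R\ge0$, $Q\ge0$ and $Q\not\equiv0$ has a conformal metric with positive scalar curvature and constant positive $Q$-curvature. The hard step is a strict inequality for the Paneitz–Sobolev constant. We prove it by one argument for all $n\ge5$, using first eigenfunctions of a linear second-order problem as conformal factors. The proof needs no positive mass theorem, no solution of the Yamabe problem, no Green's function for the Paneitz operator, and no fourth-order test function expansion. The remaining steps, including the strong maximum principle, are also proved in full.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge5$, and $\Delta=\operatorname{div}\nabla$. Put
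$$J=\frac{R}{2(n-1)},\qquad A=\frac{\mathrm{Ric}-Jg}{n-2},\qquad A^\circ=A-\frac Jn g,\qquad q=\frac{2n}{n-4}.$$
The $Q$-curvature and the Paneitz operator are
$$Q=-\Delta J+\frac n2J^2-2|A|^2=-\Delta J+\frac{n^2-4}{2n}J^2-2|A^\circ|^2,\tag{1}$$
$$Pu=\Delta^2u+\operatorname{div}\big((4A-(n-2)Jg)(\nabla u,\cdot)\big)+\frac{n-4}2Qu .$$
A conformal metric $h=u^{4/(n-4)}g$ has
$$Q_h=\frac2{n-4}\,u^{1-q}Pu,\qquad dv_h=u^q\,dv_g.\tag{2}$$

We prove the main existence theorem of [GM], stated there as Theorem D.

**Theorem 1 (Gursky–Malchiodi).** *Suppose that $R\ge0$, $Q\ge0$ and $Q\not\equiv0$. Then $g$ is conformal to a smooth metric with positive scalar curvature and constant positive $Q$-curvature.*

Let $E(u)=\int uPu$, extended to $H^2(M)$. Define the conformal invariant $Y_4$ and its value $S$ on the sphere by
$$Y_4=\inf_{u\in H^2\setminus\{0\}}\frac{E(u)}{\|u\|_q^2},\qquad S=\frac{n(n-4)(n^2-4)}{16}\,|\mathbb S^n|^{4/n}.$$
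Theorem 1 follows from a maximum principle for $P$, a standard minimization, and the following inequality, which is where the difficulty lies.

**Theorem 2.** *Suppose that $g$ is conformal to a metric with positive scalar curvature. Then $Y_4<S$, unless $(M,g)$ is conformally diffeomorphic to the round sphere.*

### Previous proofs

There are two known routes to the strict inequality.

*Fourth-order expansions.* For $n\le7$ or $M$ locally conformally flat, Gursky and Malchiodi [GM] expand the Green's function of $P$. They extend the positive mass theorem of Humbert–Raulot [HuR] and glue the Green's function to a bubble. In the remaining cases, $n=8$ and $n\ge9$, they use the expansions of Esposito–Robert [ER]. They then run a non-local flow. As they record, Hebey and Robert observed that the flow can be replaced by direct variational methods [Ro].

Hang and Yang [HY1, HY2] gave a proof through a dual variational problem, again using expansions of the Green's function of $P$. They assume a positive Yamabe constant in place of $R\ge0$. Li [Li] recently showed that the two sets of hypotheses are equivalent.

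*The Yamabe problem.* Raske [Ra, Lemma 2.1] obtained Theorem 2 by evaluating $\int Q$ on a Yamabe metric and discarding the Ricci term. This deduction is short, but its input is the complete solution of the Yamabe problem [Au, Sc, LP]. That includes the nonlinear existence theory, Schoen's test function and the Schoen–Yau positive mass theorem.

### What is new

The statements are known. What is new is the proof of Theorem 2 in Section 2, which needs neither body of machinery.

Like Raske, we integrate (1) for a conformal metric with controlled scalar curvature. We keep the negative term $-2|A^\circ|^2$. For metrics concentrating at scale $\varepsilon$, this term lowers the Paneitz quotient by at least $c\,\varepsilon^{n-4}$, unless $M$ is the sphere. So we never have to get *below* the Yamabe constant of the sphere. It is enough to exceed it by at most $O(\varepsilon^{n-2})$, and a plain cut-off bubble does that. A linear eigenvalue problem then turns the bubble into a suitable metric (Lemma 4).

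Sections 3 and 4 contain known arguments, streamlined and included so that the proof is complete. Section 3 also recovers Theorem A and Propositions B and C of [GM]. We do not use or study the flow.

### Standard facts used

Let $L=-\frac2{n-2}\Delta+J$ and $m=\frac{2n}{n-2}$. A metric $h=w^{4/(n-2)}g$ has
$$J_h=w^{1-m}Lw,\qquad dv_h=w^m\,dv_g.\tag{3}$$
If the conformal class contains a metric with $J>0$, then conformal covariance shows that $L$ is coercive: $\int\phi L\phi\ge c\|\phi\|_{H^1}^2$.

Besides linear elliptic theory, Sobolev embeddings and the Brezis–Lieb lemma, we use the following classical facts.

* **(F1) Hopf's maximum principle.** If $v\in C^2$, $v\ge0$ and $\Delta v\le Cv$ on a connected manifold, then $v>0$ or $v\equiv0$.
* **(F2) Conformal normal coordinates** [LP, Theorem 5.1]. Given $p\in M$ and $N\ge5$, some conformal metric satisfies $\det g_{ij}=1+O(r^N)$ in its normal coordinates at $p$, together with $R=O(r^2)$ and $\Delta R(p)=-\frac16|W(p)|^2$. Here $W$ is the Weyl tensor. (The Laplacian in [LP] has the opposite sign.) If $W\equiv0$, then by Weyl's theorem some conformal metric is flat near $p$.
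* **(F3) The Green's function of $L$** [LP, §6]. If $L$ is coercive, the solution of $LG=\delta_p$ is smooth and positive on $M\setminus\{p\}$, and $r^{n-2}G$ has a positive limit at $p$.
* **(F4) Rigidity.** A complete Ricci-flat manifold whose asymptotic volume ratio is $1$ is isometric to $\mathbb R^n$ (Bishop–Gromov). A closed, simply connected, locally conformally flat manifold is conformally diffeomorphic to $\mathbb S^n$ (Kuiper [Ku]).
* **(F5) The sharp Sobolev inequality** [Lb]. For $\phi\in C_c^\infty(\mathbb R^n)$, we have $S\|\phi\|_q^2\le\int(\Delta\phi)^2=\int|\nabla^2\phi|^2$.

Integrals and norms refer to $g$ unless indicated otherwise. Constants $C$ do not depend on $\varepsilon$.

## 2. The strict inequality

Put $\sigma=\frac n2|\mathbb S^n|^{2/n}$ and $\kappa=\frac{(n-4)(n^2-4)}{4n}$, so that $S=\kappa\sigma^2$. For any conformal metric $h$, formulas (1) and (2) give
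$$Y_4\operatorname{Vol}(h)^{\frac{n-4}n}\le\frac{n-4}2\int Q_h\,dv_h=\kappa\int J_h^2\,dv_h-(n-4)\int|A_h^\circ|_h^2\,dv_h .$$
Applying Hölder's inequality to $\int J_h^2\,dv_h$, we obtain
$$(n-4)\int|A_h^\circ|_h^2\,dv_h\le\Big(\kappa\|J_h\|_{L^{n/2}(h)}^2-Y_4\Big)\operatorname{Vol}(h)^{\frac{n-4}n}.\tag{4}$$

Assume the hypothesis of Theorem 2, so that $L$ is coercive. After a conformal change of $g$, there are a point $p$ and a small $\rho>0$ such that, in normal coordinates $x$ at $p$ with $r=|x|$,
$$dv_g=(1+O(r^n))\,dx,\qquad\int_{\mathbb S^{n-1}}J(r\omega)\,d\omega\le0\quad\text{for }r\le2\rho.\tag{5}$$
Indeed, if $W\equiv0$, make $g$ flat near any point. Otherwise apply (F2) with $N=n$ at a point where $W\ne0$. The mean of $J$ over $\{|x|=r\}$ is then $\frac{r^2}{2n}\Delta J(p)+O(r^3)$, and $\Delta J(p)<0$.

Fix a smooth radial function $0\le\eta\le1$, supported in $B_{2\rho}$ and equal to $1$ on $B_\rho$. For small $\varepsilon>0$ set
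$$U=\Big(\frac{2\varepsilon}{\varepsilon^2+r^2}\Big)^{\frac{n-2}2},\qquad v=\eta^{n-2}U,\qquad f=v^{\frac4{n-2}}=\eta^4\Big(\frac{2\varepsilon}{\varepsilon^2+r^2}\Big)^2 .$$
The first lemma is a crude form of Aubin's estimate [Au, LP].

**Lemma 3.** *We have $\int v^m=|\mathbb S^n|+O(\varepsilon^{n-2})$ and $\int vLv\le(\sigma+C\varepsilon^{n-2})\|v\|_m^2$.*

*Proof.* The metric $U^{4/(n-2)}|dx|^2$ is that of the unit sphere, which has $J=n/2$. By (3),
$$\int_{\mathbb R^n}U^m\,dx=|\mathbb S^n|,\qquad\frac2{n-2}\int_{\mathbb R^n}(\partial_rU)^2\,dx=\frac n2|\mathbb S^n| .$$
The formula for $U$ gives
$$(\partial_rU)^2+r^{-2}U^2+U^m\le C\varepsilon^{n-2}r^{2-2n}.$$
Now $r^{2-2n}$ is integrable on $\mathbb R^n\setminus B_\rho$, and $r^n\cdot r^{2-2n}$ is integrable on $B_{2\rho}$. So inserting the cut-off and replacing $dx$ by $dv_g$ both cause errors $O(\varepsilon^{n-2})$. This proves the first claim.

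Since $v$ is radial, $|\nabla v|_g=|\partial_rv|$, and the same reasoning gives
$$\int vLv=\frac n2|\mathbb S^n|+\int Jv^2\,dx+O(\varepsilon^{n-2}).$$
The integral on the right is nonpositive by (5). Dividing by $\|v\|_m^2$ proves the second claim. ∎

Let $G$ be as in (F3). The metric $\hat g=G^{4/(n-2)}g$ on $M\setminus\{p\}$ is scalar-flat by (3).

**Lemma 4.** *There are smooth metrics $h_\varepsilon$ on $M$, conformal to $g$, such that*

* (a) $\|J_{h_\varepsilon}\|_{L^{n/2}(h_\varepsilon)}\le\sigma+C\varepsilon^{n-2}$;
* (b) $\operatorname{Vol}(h_\varepsilon)\le C\varepsilon^{-n}$;
* (c) $h_\varepsilon\to\hat g$ in $C^2_{\rm loc}(M\setminus\{p\})$ as $\varepsilon\to0$.

*Proof.* Let $\lambda>0$ be the infimum of $\int\phi L\phi\big/\int f\phi^2$ over $\phi\in H^1$ with $\int f\phi^2>0$. By coercivity and Rellich's theorem it is attained at some $w$, and replacing $w$ by $|w|$ we may assume $w\ge0$. Then
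$$Lw=\lambda fw,$$
so $w$ is smooth, and $w>0$ by (F1). Since $Lw\ge0$ and $Lw\not\equiv0$, we may normalize $w$ by $\|Lw\|_1=1$. Put $h_\varepsilon=w^{4/(n-2)}g$.

(a) By (3), $J_{h_\varepsilon}=\lambda fw^{-4/(n-2)}$. Hence $w$ cancels in the expression
$$J_{h_\varepsilon}^{n/2}\,dv_{h_\varepsilon}=(\lambda f)^{n/2}\,dv_g.$$
Take $\phi=v$ in the definition of $\lambda$, and note that $fv^2=f^{n/2}=v^m$. Lemma 3 gives
$$\|J_{h_\varepsilon}\|_{L^{n/2}(h_\varepsilon)}=\lambda\Big(\int v^m\Big)^{2/n}\le\frac{\int vLv}{\|v\|_m^2}\le\sigma+C\varepsilon^{n-2}.$$
In particular $\lambda\le C$.

(b) Coercivity and the Sobolev and Hölder inequalities give
$$\|w\|_m^2\le C\int wLw\le C\|w\|_m\|Lw\|_{\frac{2n}{n+2}}.$$
Since $f\le4\varepsilon^{-2}$, we have $0\le Lw\le C\varepsilon^{-2}w$. Interpolating between $L^1$ and $L^m$, we get
$$\|w\|_m\le C\|Lw\|_1^{\frac4{n+2}}\|Lw\|_m^{\frac{n-2}{n+2}}\le C\big(\varepsilon^{-2}\|w\|_m\big)^{\frac{n-2}{n+2}} .$$
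Thus $\|w\|_m\le C\varepsilon^{-(n-2)/2}$, and $\operatorname{Vol}(h_\varepsilon)=\|w\|_m^m\le C\varepsilon^{-n}$.

(c) For smooth $\phi$ we have
$$\int w\phi=\int(L^{-1}\phi)\,Lw.\tag{6}$$
Taking $\phi=1$ shows that $\|w\|_1\le C$. Also $\lambda f\to0$ in $C^\infty_{\rm loc}(M\setminus\{p\})$. So the probability measures $Lw\,dv_g=\lambda fw\,dv_g$ converge weakly to $\delta_p$. By (6), $w\to G$ as distributions.

On compact subsets of $M\setminus\{p\}$, the equations $(L-\lambda f)w=0$ have coefficients bounded in every $C^k$. The $L^1$ bound and the interior Harnack and Schauder estimates therefore bound $w$ in $C^3$ on such sets. Hence $w\to G$ in $C^2_{\rm loc}(M\setminus\{p\})$. Since $G>0$, (c) follows. ∎

Weighted first eigenvalues of $L$ are a familiar way to describe the Yamabe constant; see for example [AH]. First eigenvalues of $L$ and $P$ are compared in [HiR].

**Proof of Theorem 2.** Suppose that $Y_4\ge S=\kappa\sigma^2$. Inserting (a) and (b) into (4) gives
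$$\int|A^\circ_{h_\varepsilon}|_{h_\varepsilon}^2\,dv_{h_\varepsilon}\le C\varepsilon^{n-2}\cdot\varepsilon^{4-n}=C\varepsilon^2 .$$
By (c) and Fatou's lemma, $A^\circ_{\hat g}=0$. Since $\hat g$ is scalar-flat, it is Ricci-flat.

The rest is the usual rigidity argument, as in [Sc, HY1]. By (F3), in the coordinates $y=x/|x|^2$ we have $\hat g_{ij}=c\,\delta_{ij}+o(1)$ as $|y|\to\infty$, with $c>0$. So $\hat g$ is complete and has asymptotic volume ratio $1$. By (F4), $(M\setminus\{p\},\hat g)$ is isometric to $\mathbb R^n$.

Hence $W=0$ on $M\setminus\{p\}$, and on $M$ by continuity. Moreover $M$ is the one-point compactification of $\mathbb R^n$, so it is simply connected. By (F4), $(M,g)$ is conformally diffeomorphic to $\mathbb S^n$. ∎

## 3. The maximum principle and coercivity

From now on $g$ is the metric of Theorem 1. By (1), a $C^4$ metric with $Q\ge0$ satisfies $\Delta J\le\frac n2J^2$. So (F1) gives, for any $C^4$ metric on $M$,
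$$Q\ge0,\quad J\ge0,\quad J\not\equiv0\quad\Longrightarrow\quad J>0.\tag{7}$$
In particular $J_g>0$, because $J_g\equiv0$ would give $Q_g\le0$.

The next proof is the continuity argument of [GM].

**Proposition 5.** *Let $u\in C^4(M)$ satisfy $Pu\ge0$. Then either $u\equiv0$, or $u>0$ and $u^{4/(n-4)}g$ has positive scalar curvature.*

*Proof.* For $v>0$ write $g_v=v^{4/(n-4)}g$. Formula (3) becomes
$$\frac{n-4}2\,v^{\frac n{n-4}}J_{g_v}=-\Delta v-\frac2{n-4}\frac{|\nabla v|^2}v+\frac{n-4}2Jv.\tag{8}$$
Call $t\ge0$ *good* if $u+t>0$ and $J_{g_{u+t}}>0$. The good set is open in $[0,\infty)$. It contains all large $t$, because $J>0$.

Let $t_0$ be its infimum and put $v=u+t_0$. Passing to the limit along good values and using (8), we find $v\ge0$ and $\Delta v\le\frac{n-4}2Jv$. By (F1), either $v\equiv0$ or $v>0$. Also
$$Pv=Pu+\tfrac{n-4}2\,t_0Q\ge\tfrac{n-4}2\,t_0Q\ge0 .$$

If $v\equiv0$, this forces $t_0=0$, so $u\equiv0$.

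If $v>0$, then $Q_{g_v}\ge0$ and $J_{g_v}\ge0$. By (8), $J_{g_v}>0$ at a maximum point of $v$. So (7) shows that $t_0$ is good, and openness forces $t_0=0$. ∎

The next result is due to Xu–Yang [XY] for $n\ge6$ and to [GM] for $n=5$. The five-dimensional argument, which goes back to Gursky [Gu], works in every dimension.

**Proposition 6.** *There is $c>0$ such that $E(\phi)\ge c\|\phi\|_{H^2}^2$ for all $\phi\in H^2(M)$. In particular $P$ is invertible and $Y_4>0$.*

*Proof.* We may assume that $\phi$ is smooth. Integration by parts gives
$$0\le\int|\nabla^2\phi-d\log J\otimes d\phi|^2=\int\Big(|\nabla^2\phi|^2+\frac{\Delta J}J|\nabla\phi|^2\Big).$$
Since $Q\ge0$,
$$\frac{\Delta J}J\le\frac n2J-\frac{2|A|^2}J\le\frac{n+4}2J-4|A| .$$
Bochner's formula reads
$$\int|\nabla^2\phi|^2=\int\Big((\Delta\phi)^2-(n-2)A(\nabla\phi,\nabla\phi)-J|\nabla\phi|^2\Big).$$
Together these give
$$(n+2)\int A(\nabla\phi,\nabla\phi)\le\int\Big((\Delta\phi)^2+\frac{n+2}2J|\nabla\phi|^2\Big).$$
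Therefore
$$\begin{aligned}E(\phi)&=\int\Big((\Delta\phi)^2-4A(\nabla\phi,\nabla\phi)+(n-2)J|\nabla\phi|^2+\frac{n-4}2Q\phi^2\Big)\\&\ge\int\Big(\frac{n-2}{n+2}(\Delta\phi)^2+(n-4)J|\nabla\phi|^2+\frac{n-4}2Q\phi^2\Big).\end{aligned}$$
We have $J>0$, $Q\ge0$ and $Q\not\equiv0$. So the last integral controls $\|\phi\|_{H^2}^2$, by Poincaré's inequality and Bochner's formula. ∎

**Remark.** Although we do not need it, the Green's function $\Gamma=P^{-1}\delta_p\in L^1$ is positive on $M\setminus\{p\}$ for every $p$. To see this, approximate $\delta_p$ by smooth nonnegative functions. Proposition 5 and (8) give, in the limit, $\Gamma\ge0$ and $\Delta\Gamma\le\frac{n-4}2J\Gamma$ as distributions. On $M\setminus\{p\}$ the function $\Gamma$ is smooth and not identically zero, so (F1) applies.

## 4. Proof of Theorem 1

If $(M,g)$ is conformally diffeomorphic to the sphere, take the round metric. Otherwise $0<Y_4<S$, by Proposition 6 and Theorem 2. We conclude by the standard direct method; compare [V, DHL, Ro].

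**Step 1: $Y_4$ is attained.** Take $u_j$ with $\|u_j\|_q=1$ and $E(u_j)\to Y_4$. By Proposition 6, a subsequence converges to some $u$ weakly in $H^2$, strongly in $H^1$ and almost everywhere. Put $z_j=u_j-u$ and $a=\|u\|_q^q\in[0,1]$. Weak convergence gives $E(z_j)\to Y_4-E(u)$. The Brezis–Lieb lemma [BL] gives $\|z_j\|_q^q\to1-a$.

Fix $\delta>0$. Cover $M$ by finitely many charts in which $g$ is so close to the Euclidean metric that (F5) gives
$$S\|\phi\|_q^2\le(1+\delta)\int|\nabla^2\phi|^2+C_\delta\|\phi\|_{H^1}^2$$
for every $\phi$ supported in one chart. Choose smooth functions $\chi_i$ supported in these charts with $\sum\chi_i^2=1$. The sequence $z_j$ is bounded in $H^2$ and tends to $0$ in $H^1$. So the triangle inequality in $L^{q/2}$ and Bochner's formula yield
$$S\|z_j\|_q^2\le S\sum_i\|\chi_iz_j\|_q^2\le(1+\delta)\int|\nabla^2z_j|^2+o(1)=(1+\delta)E(z_j)+o(1).$$
Letting $j\to\infty$ and then $\delta\to0$, we get
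$$Y_4\ge E(u)+S(1-a)^{2/q}\ge Y_4\,a^{2/q}+S(1-a)^{2/q}\ge Y_4\,a+S(1-a).$$
Since $Y_4<S$, this forces $a=1$ and $E(u)=Y_4$. Thus $u$ is a minimizer, and $Pu=Y_4|u|^{q-2}u$ weakly.

**Step 2: $u\in C^4$.** Let $q\le s<\infty$, and define $t\in(1,n/4)$ by $\frac1t=\frac1s+\frac4n$. Then $P^{-1}$ maps $L^t$ boundedly into $W^{4,t}\subset L^s$.

The functions $V_K=Y_4|u|^{q-2}\mathbf 1_{\{|u|>K\}}$ tend to $0$ in $L^{n/4}$ as $K\to\infty$. By Hölder's inequality, for large $K$ the operator $T\phi=P^{-1}(V_K\phi)$ has norm less than $1$ on both $L^q$ and $L^s$. Since $P(u-Tu)$ is bounded, $u-Tu\in L^s$. Hence
$$u=\sum_{k\ge0}T^k(u-Tu)\in L^s .$$
As $s$ is arbitrary, $L^p$ and Schauder estimates give $u\in C^{4,\alpha}$.

**Step 3: positivity.** Let $v=Y_4P^{-1}(|u|^{q-1})\in C^4$. Then $Pv\ge0$ and $P(v\pm u)\ge0$. By Proposition 5, we have $v\ge|u|$ and $v>0$, and the metric $h=v^{4/(n-4)}g$ has positive scalar curvature. By Hölder's inequality,
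$$Y_4\|v\|_q^2\le E(v)=Y_4\int|u|^{q-1}v\le Y_4\|v\|_q .$$
So $\|v\|_q\le1=\|u\|_q$, which forces $v=|u|$.

Thus $v$ is a positive solution of $Pv=Y_4v^{q-1}$, and it is smooth by elliptic regularity. By (2), $Q_h=\frac2{n-4}Y_4$ is a positive constant. ∎
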